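\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathsf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\TF}{\mathsf{TF}}
\newcommand{\scl}{\mathsf{scl}}
\newcommand{\Scott}{\mathsf{Scott}}
\newcommand{\Dirac}{\mathsf{Dirac}}
\newcommand{\Schw}{\mathsf{Schwinger}}
\newcommand{\RCT}{\mathsf{RCT}}
\newcommand{\Osc}{\mathsf{Osc}}
\newcommand{\Shell}{\mathsf{Shell}}
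\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotics of the ground state energy of relativistic\\ molecular ions with arbitrary positions of the nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the term which follows the Scott correction in the ground state energy of a pseudo-relativistic molecule with total nuclear charge $Z$, with $N\ge\epsilon Z$ electrons and with minimal distance $d\gg Z^{-1}$ between the nuclei. The remainder is $o(Z^{5/3}+Z^{3/2}d^{-1/2})$. The coupling may be critical, and nothing else is assumed about the positions of the nuclei. For this we prove that periodic trajectories have measure zero for every Thomas--Fermi molecular ion. We also consider highly charged ions, $1\ll N\ll Z$, and find a shell correction of order $Z^2N^{-1/3}$, which screening removes when $N\gg Z^{3/4}$.
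\end{abstract}

\section{Introduction}

Our aim is to compute the third term of the ground state energy of a heavy relativistic molecule in the whole range of internuclear distances in which the second term is the Scott correction. We start from Theorem~4.1 of Ivrii \cite{Iv1}. For $N\asymp Z$ it gives the Thomas--Fermi and Scott terms with the remainder $O(Z^{5/3}+Z^{3/2}d^{-1/2})$. It identifies the next term if $d\gg Z^{-1/3}$, so that the atoms hardly overlap, and if the coupling stays away from its critical value. We remove both restrictions, for any degree of ionization. In particular, we find the explicit term of order $Z^{3/2}d^{-1/2}$ which is hidden in that remainder. Then we go below the range $N\asymp Z$.

The Thomas--Fermi term is due to Lieb and Simon \cite{LS}. The Scott term was proved in \cite{Hu,SW,Ba1,IS}, and in the relativistic case in \cite{SSS,FSW}. The Dirac and Schwinger terms were obtained for non-relativistic neutral atoms by Fefferman and Seco \cite{FS1,FS2}, and for molecules with $d\gg Z^{-1/3}$ in \cite{Iv2}. Shell oscillations are classical for non-interacting electrons \cite{En}; for neutral atoms they were studied in \cite{En,CFS}. The sources of the methods are named where we use them.

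In atomic units the Hamiltonian is
\begin{equation}\label{1-1}
\mathsf H_N=\sum_{1\le j\le N}(T-V)_{x_j}+\sum_{1\le j<k\le N}|x_j-x_k|^{-1}
\qquad\text{on }\ \bigwedge\nolimits^N L^2(\bR^3,\mathbb C^q).
\end{equation}
Here $T=t_\beta(D)$, $D=-i\nabla$, and
\begin{equation}\label{1-2}
t_\beta(\xi)=\beta^{-2}\bigl(\sqrt{1+\beta^2|\xi|^2}-1\bigr),\qquad
V=\sum_{1\le m\le M}V_m,\qquad V_m=\frac{Z_m}{|x-y_m|}.
\end{equation}
The case $\beta=0$, $t_0=\frac12|\xi|^2$, is included. Put $Z=\sum Z_m$ and $d=\min_{m\ne m'}|y_m-y_{m'}|$, with $d=\infty$ if $M=1$. Throughout, $M$, $q$ and $\epsilon_0>0$ are fixed and
\begin{equation}\label{1-3}
\beta Z_m\le\frac2\pi,\qquad Z_m\ge\epsilon_0Z\qquad(m=1,\dots,M).
\end{equation}
All operators are Friedrichs extensions from $C_0^\infty$, and $\E_N=\inf\operatorname{Spec}\mathsf H_N$.

Let $\cE_N^\TF$ be the Thomas--Fermi energy. We include the chemical potential $\nu\le0$ in the Thomas--Fermi potential $W$, so that
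\begin{equation}\label{1-4}
W=V-|x|^{-1}*\rho+\nu,\qquad \rho=P'(W),\qquad P(w)=\frac{q}{30\pi^2}(2w)_+^{5/2},
\end{equation}
and $\int\rho=\bar N:=\min(N,Z)$. The correction terms are
\begin{gather}
\Scott=q\sum_mZ_m^2S(\beta Z_m),\label{1-5}\\
\Dirac=-\frac{q}{2\pi^3}\int W_+^2\,dx,\qquad
\Schw=-\frac{q^2}{18\pi^3}\int W_+^2\,dx,\label{1-6}\\
\RCT=c_*\beta^2\int\Bigl(\sum_mV_m^{7/2}-W_+^{7/2}\Bigr)dx,\qquad c_*=\frac{\sqrt2\,q}{14\pi^2},\label{1-7}
\end{gather}
where $S$ is the Scott function of \cite{SSS}. Theorem~\ref{thm-A} states that
\begin{equation}\label{1-8}
\E_N=\cE_N^\TF+\Scott+\Dirac+\Schw+\RCT+o\bigl(Z^{5/3}+Z^{3/2}d^{-1/2}\bigr)
\end{equation}
as $Z\to\infty$ and $Zd\to\infty$, provided $N\ge\epsilon Z$. Theorem~\ref{thm-B} deals with $N=o(Z)$.

\begin{remark}\label{rem-1}
(i) From now on, except in the statements of Section~\ref{sect-5}, lengths are measured in units of $Z^{-1}$ and energies in units of $Z^2$. The charges become $z_m=Z_m/Z$, and $Zd$ and $Z\beta\le C$ are renamed $d$ and $\beta$. The repulsion in \eqref{1-1}, the convolution in \eqref{1-4} and the terms \eqref{1-6} acquire the factor $g=Z^{-1}$.

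(ii) Uniform $o$-estimates are proved along arbitrary sequences of parameters, and we pass to subsequences freely. We write $\D(f)=\iint|x-y|^{-1}f(x)f(y)\,dx\,dy$ and $H^-=\min(H,0)$. Traces, and kernels on the diagonal, include the sum over spin.
\end{remark}

\section{Functional analytic arguments}\label{sect-2}

\subsection{Thomas--Fermi potential}

We recall the following from \cite{LS}. Equation \eqref{1-4} has a unique solution $W=W_\nu$ for each $\nu\le0$, and $\cN(\nu)=\int\rho$ increases continuously from $0$ to $Z$. The function $\cF(\nu)=-\int P(W)-\frac g2\D(\rho)$ satisfies
\begin{equation}\label{2-1}
\cF'=-\cN,\qquad \cE_N^\TF=\cE_{\bar N}^\TF=\max_{\nu\le0}\bigl(\cF(\nu)+\nu N\bigr).
\end{equation}
In Sections~\ref{sect-2} and~\ref{sect-3} the parameter $\nu$ is not tied to $N$. We put
\begin{gather*}
L=\cN(\nu)^{2/3},\qquad a=\min(L,d),\\
\ell(x)=\min_m|x-y_m|,\qquad\zeta_0=\min(\ell^{-1/2},\,L^{3/2}\ell^{-2}),
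\end{gather*}
and assume that $a$ is large. Note that $g\le L^{-3/2}$. The precision we need is $o(a^{-1/2})$.

\begin{proposition}\label{p-TF}
\textup{(i)} $0\le V-W\le C/L$ and $W\le C\zeta_0^2$.

\textup{(ii)} $|\partial^\alpha(W-V_m)|\le C_\alpha a^{-1}|x-y_m|^{-|\alpha|}$ for $|x-y_m|\le ca$.

\textup{(iii)} $0\le W_{\nu'}-W_\nu\le\nu'-\nu$ for $\nu\le\nu'$.

\textup{(iv)} If $g\cN$ is small, then $|\nu|\asymp L^{-1}$ and $W=V+\nu+O(g\cN/L)$. Moreover, $W_{\nu'}-W_\nu=(\nu'-\nu)(1+O(g\cN))$ for $\nu'\asymp\nu$.
\end{proposition}

\begin{proof}
From $\rho\le C\ell^{-3/2}$ and $\int\rho=L^{3/2}$ we get $g|x|^{-1}*\rho\le Cg\cN/L$. Hence
\[
c(|\nu|+g\cN/L)^{-3/2}\le\cN\le C|\nu|^{-3/2}.
\]
This gives the first part of (i) and the first two claims of (iv). For small $g\cN$ it also gives the second part of (i). Otherwise that part follows from the Keller--Osserman bound $W\le Cg^{-2}\ell^{-4}$ for the equation $\Delta W=4\pi gP'(W)$. Interior estimates for this equation give (ii), and the maximum principle gives (iii). In the setting of (iv) we have $|\rho_{\nu'}-\rho_\nu|\le C\ell^{-1/2}\|W_{\nu'}-W_\nu\|_\infty$, with support in $\{\ell\le CL\}$. Inserting this in \eqref{1-4} we get the last claim.
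\end{proof}

\subsection{Rough estimates}

In this subsection $H=T-w$, where $|w-V|\le C$ and $\limsup_{x\to\infty}w\le0$. The case of one nucleus and $w=V_m$ is allowed. An orthogonal projector $\gamma$ is called \emph{admissible} if $\one(H<0)\le\gamma\le\one(H\le0)$. Let $\rho_\gamma(x)$ be its density, and let $e(x)\ge0$ be the density of $-H^-$. Schatten classes are denoted by $\mathfrak S_p$.

\begin{proposition}\label{p-rough}
\textup{(i)} $H\ge c\langle D\rangle^{1/2}-C$.

\textup{(ii)} For every unit ball $B$ and every $p>0$ we have $\|\one_B\gamma\|_{\mathfrak S_p}\le C_p$. Also $\int_B(\rho_\gamma^{6/5}+e)\le C$.

\textup{(iii)} Let $B$ be a ball of radius $r$ such that $2B$ contains no nucleus. Let $\zeta\le C$ and $h=(\zeta r)^{-1}\le C$. Then
\begin{equation}\label{2-2}
r^{-3}\int_B\bigl((\zeta^{-3}\rho_\gamma)^{4/3}+\zeta^{-5}e\bigr)\,dx
\end{equation}
is $O(1)$ if $w\le C\zeta^2$ on $2B$, and is $O(h^\infty)$ if $w\le-c\zeta^2$ on $2B$.
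\end{proposition}

\begin{proof}
(i) Since $t_\beta$ decreases in $\beta$, we have $T\ge\frac\pi2(\max z_m)|D|-C$. We localize $|D|$ and $|D|^{1/2}$ to unit balls about the nuclei, which produces bounded errors, and apply \eqref{A-2}.

(ii) Let $\omega=e^{-\delta\langle x-x_0\rangle}$, where $x_0$ is the centre of $B$, and let $R=(H+C_1)^{-1}$ with $C_1$ large. If $j\delta$ is small, then $\Gamma_{\omega^j}\le C\omega^{2j}$ in the localization formula \eqref{A-3}. With (i) this gives
\[
\|\langle D\rangle^{1/4}\omega^jRf\|\le C\|\omega^jf\|.
\]
The operator $\omega\langle D\rangle^{-1/4}$ belongs to $\mathfrak S_{13}$ by the Kato--Seiler--Simon inequality. So $\omega^{j+1}R=K_j\omega^j$ with $K_j$ bounded in $\mathfrak S_{13}$, and $\omega^kR^k$ is bounded in $\mathfrak S_{13/k}$ for $\delta=\delta(k)$. Since $R^{-k}\gamma$ and $H^-$ are bounded, the first claim and the bound on $e$ follow. We also get $\Tr(\langle D\rangle^{1/2}\omega^k\gamma\omega^k)\le C$ for large $k$. It remains to use the embedding $H^{1/4}\subset L^{12/5}$.

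(iii) Let $1\le t<t'\le2$, and let $\theta$ be a cut-off equal to $1$ on $tB$ and supported in $t'B$. For $\chi=\theta^k$, $k\ge3$, \eqref{A-4} gives
\[
\Gamma_\chi\le C(t'-t)^{-2k}\bigl(r^{-2}\one_{t'B}+r^{-2k}e^{-c\dist(x,2B)}\bigr).
\]
Summing \eqref{A-3} over the eigenfunctions, we get
\[
\Tr(T\chi\gamma\chi)+\int\chi^2e\le\int(\chi^2w+\Gamma_\chi)\rho_\gamma .
\]
We bound the exponential tail by (ii). On the left we use \eqref{A-1} and the inequality $\min(n^{5/3},\beta^{-1}n^{4/3})\ge c\zeta n^{4/3}-C\zeta^2n$. Put $\mathsf m(t)=h^3\int_{tB}\rho_\gamma$. Then \eqref{2-2}, taken over $tB$, is at most $C(t'-t)^{-2k}(\mathsf m(t')+h^{2k})$.

By H\"older's and Young's inequalities, $\mathsf m(t)\le\frac12\mathsf m(t')+C(t'-t)^{-C}$. Iteration gives $\mathsf m(3/2)\le C$ and the first claim. If $w\le-c\zeta^2$, then also $\mathsf m(t)\le C(t'-t)^{-2k}(h^2\mathsf m(t')+h^{2k})$, and we iterate $k$ times.
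\end{proof}

\subsection{Estimate from below}

From now on $H=T-W$, $\Pi=\one(H<0)$, $\Pi^\perp=1-\Pi$, and
\[
\cE(\nu)=\Tr H^--\tfrac g2\D(\rho).
\]
Let $X$ denote a ball $B(z,r)$ and also its indicator function, and let $dX=\pi^{-1}r^{-5}dz\,dr$. The formula of Fefferman and de la Llave \cite{FL} reads $|x-y|^{-1}=\int X(x)X(y)\,dX$. Put
\[
N_X=\sum_jX(x_j),\qquad\rho(X)=\int_X\rho,\qquad
Q_X=\tfrac12(N_X-\rho(X))^2-\tfrac12N_X .
\]
Let $\Psi\in C_0^\infty$ be a normalized $N$-particle state with one-particle density matrix $\gamma_\Psi$. Then
\begin{equation}\label{2-3}
\langle\mathsf H_N\rangle=\cE(\nu)+\nu N+\fd+g\int\langle Q_X\rangle\,dX,
\end{equation}
where
\[
\fd=\Tr H\gamma_\Psi-\Tr H^-=\Tr|H|K,\qquad K=\Pi^\perp\gamma_\Psi\Pi^\perp+\Pi(1-\gamma_\Psi)\Pi .
\]
Note that $0\le K\le1$. Since $N_X$ is a non-negative integer,
\begin{equation}\label{2-4}
Q_X\ge-\rho(X)N_X\qquad\text{and}\qquad Q_X\ge-2\rho(X).
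\end{equation}
These inequalities involve $\rho$ rather than $\rho_\Psi$. So we shall need no bound on $\int\rho_\Psi^{4/3}$, which is the obstacle at the critical coupling in \cite{Iv1}.

\begin{proposition}\label{p-low}
Let $0<\varepsilon\le\frac12$ and $r_0(z)=\varepsilon\min(1+\ell(z),L)^{1/2}$. Then
\begin{gather}
\langle\mathsf H_N\rangle\ge\cE(\nu)+\nu N+\tfrac12\fd-C\varepsilon^{1/2}gL+g\int_{r\ge r_0(z)}\langle Q_X\rangle\,dX,\label{2-5}\\
\int_{r\ge r_0(z)}\rho(X)\,dX\le C\int\frac{\rho}{r_0}\,dx\le\frac{CL}{\varepsilon}.\label{2-6}
\end{gather}
\end{proposition}

\begin{proof}
The function $r_0$ is Lipschitz, which gives \eqref{2-6}. Since $\rho\le C\zeta_0^3$,
\[
g\int_{|x-y|\le Cr_0(x)}\frac{\rho(y)}{|x-y|}\,dy\le v(x):=C\varepsilon^{1/2}g\min(1,\zeta_0(x)).
\]
By the first inequality in \eqref{2-4}, the balls with $r<r_0(z)$ contribute at least $-\int v\rho_\Psi$ to \eqref{2-3}. Let $\gamma'=\one(H-2v<0)$. Then
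\[
\Tr(H-2v)\gamma_\Psi\ge\Tr(H-2v)\gamma'\ge\Tr H^--2\int v\rho_{\gamma'},
\]
that is, $\int v\rho_\Psi\le\frac12\fd+\int v\rho_{\gamma'}$. Finally, $W+2v\le C(\zeta_0+\ell^{-1})^2$ for $\ell\ge1$. Proposition~\ref{p-rough} on dyadic shells gives $\int v\rho_{\gamma'}\le C\varepsilon^{1/2}gL$.
\end{proof}

The next inequality is a version of those of Bach \cite{Ba2} and of Graf and Solovej \cite{GS}.

\begin{proposition}\label{p-var}
With $n=\Tr X\Pi$ and $\alpha=\Tr XK$,
\[
2\langle Q_X\rangle\ge-\Tr(X\Pi X\Pi)-C(1+n)(\alpha+\alpha^{1/2}).
\]
\end{proposition}

\begin{proof}
Let $s=\Tr(\Pi X\Pi^\perp X)=n-\Tr(X\Pi X\Pi)$, and let
\[
A=\sum_j(\Pi X\Pi^\perp)_{x_j}=\sum_i\mathsf a^*(\Pi Xf_i)\,\mathsf a(\Pi^\perp Xf_i).
\]
Here $(f_i)$ is an orthonormal basis, and $\mathsf a^*$, $\mathsf a$ are the creation and annihilation operators. The Cauchy--Schwarz inequality gives $\|A\Psi\|^2\le n\alpha$. Hence $\|A^*\Psi\|^2=\|A\Psi\|^2+\langle[A,A^*]\rangle\le n\alpha+s$. Further,
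\[
\langle[A,N_X]\rangle=s-\Tr\bigl((1-\gamma_\Psi)\Pi X\Pi^\perp X\bigr)-\Tr\bigl(\gamma_\Psi X\Pi X\Pi^\perp\bigr).
\]
Write $(1-\gamma_\Psi)\Pi=\Pi(1-\gamma_\Psi)\Pi-\Pi^\perp\gamma_\Psi\Pi$. Then the two traces together are at most $\alpha+2\sqrt{n\alpha}$ in absolute value. With $y=\|(N_X-\rho(X))\Psi\|$ we obtain
\[
s-\alpha-2\sqrt{n\alpha}\le y\bigl(\sqrt s+2\sqrt{n\alpha}\bigr)\le\tfrac12y^2+\tfrac12\bigl(\sqrt s+2\sqrt{n\alpha}\bigr)^2 .
\]
It remains to note that $\langle N_X\rangle\le(\sqrt n+\sqrt\alpha)^2$.
\end{proof}

\subsection{Estimate from above}

Let $\gamma$ be admissible, of rank $N'\le N$. Its Slater determinant is a legitimate trial function, because by Proposition~\ref{p-rough}(i) and \eqref{A-5} the Coulomb terms are continuous in the form norm of the orbitals. Since $\E_N\le\E_{N'}$,
\begin{equation}\label{2-7}
\E_N\le\cE(\nu)+\nu N'+\frac g2\D(\rho_\gamma-\rho)-\frac g2\int\Tr(X\gamma X\gamma)\,dX .
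\end{equation}

\section{Semiclassical methods}\label{sect-3}

We use the multiscale analysis and the comparison with the Coulomb operator introduced by Ivrii and Sigal \cite{IS}; see also \cite{Iv1,Iv2}. We give the proofs, since the uniformity that we need cannot be quoted.

\subsection{Local estimates}\label{sect-3-1}

Take a length $r$ and a momentum $\zeta$ as units, and $\zeta^2$ as the unit of energy. Then $H$ becomes a self-adjoint operator such that
\begin{equation}\label{3-1}
H=t_b(hD)-w\quad\text{on }C_0^\infty(\Omega),\qquad h=(\zeta r)^{-1},\quad b=\beta\zeta .
\end{equation}
In this subsection we assume \eqref{3-1} with $h\le C$ and $b\le Ch$. We also assume that $w>0$ in the open set $\Omega$, and that $w$ and $1/w$ are bounded in $C^\infty(\Omega)$. Put $p=t_b(\xi)-w(x)$ and $U(t)=e^{-itH/h}$.

For $\sigma$ bounded in $C_0^\infty(T^*\Omega)$, let $\hat\sigma=\psi\,\sigma^{\mathsf w}(x,hD)\,\psi$, where $\psi\in C_0^\infty(\Omega)$ equals $1$ near the projection of $\supp\sigma$. The sign $\equiv$ means equality modulo $O(h^\infty)$. Since $H\hat\sigma$ is computed by the symbolic calculus, three standard facts \cite{DS} hold, whatever $H$ is outside $\Omega$.

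\begin{itemize}
\item[(a)] If on $\supp\sigma$ the values of $p$ stay away from a compact interval $J$, then $\one_J(H)\hat\sigma\equiv0$, in the trace norm and as a map $L^1\to L^2$. This also holds for $\sigma=\chi(x)k(\xi)$ with $k$ constant for large $\xi$. To see it, solve $(H-z)\hat\sigma_z\equiv\hat\sigma$ holomorphically in $z$ near $J$, multiply by $\one_J(H)(H-z)^{-1}$ and integrate around $J$.

\item[(b)] By Duhamel's formula,
\[
e^{-isH}\hat\sigma=\sum_{j<k}h^j\bigl(e^{-isp}\sigma_j(s)\bigr)^\wedge+O(h^k\langle s\rangle^{2k+C}),
\]
where $\sigma_0=\sigma$ and the $\sigma_j$ are polynomials in $s$, supported in $\supp\sigma$. So for $F\in C_0^\infty(\bR)$ we have $F(H)\hat\sigma\equiv\hat\sigma'$, where $\sigma'=F(p)\sigma+O(h)$ and $\supp\sigma'\subset\supp\sigma$.

\item[(c)] Egorov's theorem holds for $U(t)\hat\sigma U(-t)$ and bounded $t$, as long as the flow of $p$ keeps $\supp\sigma$ in a compact subset of $T^*\Omega$.
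\end{itemize}

We shall use the following identity twice. Let $f$ be a symbol, and suppose that $U(t)\hat fU(-t)-\hat f\equiv\mu\hat v_t$, where $v_t$ is a bounded symbol, elliptic on $\supp\sigma$. Choose $\sigma_t$ with $\hat\sigma_t\hat v_t\equiv\hat\sigma$. Then
\begin{equation}\label{3-2}
\mu\,\hat\sigma U(t)\equiv\hat\sigma_t\,[U(t),\hat f].
\end{equation}

\begin{proposition}\label{p-short}
If $\xi\ne0$ on $\supp\sigma$, there is $t_0\in(0,1)$ such that $(\hat\sigma U(t)\hat\sigma')(x,x)\equiv0$ for $h^{3/4}\le|t|\le t_0$.
\end{proposition}

\begin{proof}
We may assume that $\xi_j\ne0$ on $\supp\sigma$. Take $f=x_j$ near the supports of $\sigma$ and $\sigma'$, and $\mu=t$. The kernel of a commutator with $x_j$ vanishes on the diagonal. So by \eqref{3-2},
\[
t\,(\hat\sigma U\hat\sigma')(x,x)\equiv\bigl([x_j,\hat\sigma_t]U\hat\sigma'+\hat\sigma_tU[x_j,\hat\sigma']\bigr)(x,x).
\]
Each repetition improves the trivial bound $Ch^{-3}$ by a factor $h/|t|$.
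\end{proof}

Fix a compact set in $\Omega$, a small interval $I=[-c,c]$ and a large constant $K_0$. Let $\vartheta$ be smooth, equal to $1$ on $[-K_0,\infty)$ and to $0$ on $(-\infty,-2K_0]$. Let $\varphi$ be real and even, with Fourier transform $\widetilde\varphi\in C_0^\infty(-t_0,t_0)$ equal to $1$ near $0$. Put
\[
f_0(\tau)=\one(\tau<0),\qquad f_1(\tau)=(-\tau)_+,\qquad F_j=f_j-f_j*\varphi .
\]
The functions $F_j$ decay rapidly and have zero integral. Let $P_b$ be the primitive of $\frac{q}{6\pi^2}(2w+b^2w^2)^{3/2}$ vanishing at $w=0$.

\begin{proposition}\label{p-point}
On the chosen compact set, for $j=0,1$ and every $k$,
\begin{gather}
\one(|H-\tau|\le h)(x,x)\le Ch^{-2}\qquad(\tau\in I),\label{3-3}\\
(\vartheta f_j)(H)(x,x)=\sum_{i<k}h^{i-3}A_{ji}+h^j\bigl(\one_I(H)F_j(H/h)\bigr)(x,x)+O(h^{k-3}).\label{3-4}
\end{gather}
The middle term on the right is $O(h^{j-2})$. The $A_{ji}$ are smooth functions of $b$ and of a finite jet of $w$ at $x$. Moreover, $A_{00}=P_b'(w)$, $A_{10}=P_b(w)$, $A_{01}=A_{11}=0$ and
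\[
A_{12}=\tfrac1{12}P''(w)\Delta w+\tfrac1{24}P'''(w)|\nabla w|^2+O(b^2).
\]
\end{proposition}

\begin{proof}
For $F\in C_0^\infty(\bR)$, facts (a) and (b) give the usual complete expansion of $F(H)(x,x)$. With $F_*(w)=q(2\pi)^{-3}\int F(t_b(\xi)-w)\,d\xi$ it reads
\begin{equation}\label{3-5}
h^{-3}F_*(w)+h^{-1}\bigl(\tfrac1{12}F_*''(w)\Delta w+\tfrac1{24}F_*'''(w)|\nabla w|^2\bigr)+O(1).
\end{equation}
Split $\vartheta f_j$ into such a function and a function $f$ supported in $I$.

For functions supported in $2I$, by (a) the diagonal can be computed with the positive measure $\mu_x(d\tau)=(\hat\sigma\,\one_{d\tau}(H)\,\hat\sigma)(x,x)$, where $\sigma$ is a suitable real symbol vanishing near $\xi=0$. The Fourier transform of $\mu_x$ is given by (b) for $|s|\le h^{-1/4}$. By Proposition~\ref{p-short} it is negligible for $h^{-1/4}\le|s|\le t_0/h$. Since $\partial_\xi p\ne0$ on $\supp\sigma$, each term coming from (b) is the Fourier transform of a function in $C_0^\infty$. So with $\varphi_h=h^{-1}\varphi(\cdot/h)$,
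\begin{equation}\label{3-6}
(\mu_x*\varphi_h)(\tau)\sim\sum_ih^{i-3}\kappa_i(x,\tau),
\end{equation}
uniformly and with smooth $\kappa_i$.

To get \eqref{3-3}, convolve once more with a non-negative function whose Fourier transform is supported where $\widetilde\varphi_h=1$. To get \eqref{3-4}, use \eqref{3-6} and $f-f*\varphi_h\equiv h^jF_j(\cdot/h)$. The coefficients are identified by testing \eqref{3-6} with smooth functions and comparing with \eqref{3-5}.
\end{proof}

In our applications the cut-off $\vartheta$ can be ignored. Indeed, by Proposition~\ref{p-rough}(iii) for $H+K_0$, the eigenvalues below $-K_0$ contribute $O(h^\infty)$ to $\rho_\gamma$ in $L^{4/3}$ and to $e$ in $L^1$. For $\chi\in C_0^\infty(\Omega)$ we put
\[
\cR_j(\chi)=h^2\Tr\bigl(\chi\one_I(H)F_j(H/h)\bigr)=O(1).
\]

Now let $h\to0$ and $w\to w_\infty$ in $C^\infty(\Omega)$. Let $\Lambda=\delta(\frac12|\xi|^2-w_\infty)\,dx\,d\xi$ be the Liouville measure on $\Sigma=\{|\xi|^2=2w_\infty\}\subset T^*\Omega$. By \eqref{3-3}, fact (a) and G\aa rding's inequality, along a subsequence
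\begin{equation}\label{3-7}
h^2\Tr\bigl(\hat\sigma G(H/h)\bigr)\to q(2\pi)^{-3}\int\sigma G\,d\fm
\end{equation}
for continuous rapidly decaying $G$, where $\fm$ is a positive measure on $\Sigma\times\bR$. The computation which led to \eqref{3-6} gives
\begin{equation}\label{3-8}
\int\sigma G\,d\fm=\int\sigma\,d\Lambda\int G\,d\tau
\end{equation}
if $\widetilde G\in C_0^\infty(-t_0,t_0)$. In particular, $\fm$ vanishes over the $\Lambda$-null subsets of $\Sigma$.

We call $w_\infty$ \emph{non-periodic} if almost every trajectory in $\Sigma$ stays in $\Sigma$ for all times and is not periodic. The role of this condition is well known \cite{DG,PP}.

\begin{proposition}\label{p-DG}
If $w_\infty$ is non-periodic, then $\fm=\Lambda\otimes d\tau$. Whenever $\fm=\Lambda\otimes d\tau$, we have $\cR_j(\chi)\to0$ and $h^2\Tr\chi\one(H=0)\to0$.
\end{proposition}

\begin{proof}
Let $\widetilde G\in C_0^\infty(\bR)$. Almost every point of $\Sigma$ has a neighbourhood which the flow moves off itself at all those times in $\supp\widetilde G$ that are not close to $0$. For $\sigma$ supported there, $\Tr\hat\sigma U(t)\equiv0$ at these times by (c). So \eqref{3-8} holds for such $\sigma$, and the remaining null set carries no mass. The last claim follows from (a), \eqref{3-7} and $\int F_j=0$.
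\end{proof}

\subsection{Rescaling}

The potential $W$ is not smooth at its zeros, and these zeros may be degenerate. Put
\[
e^\scl=P_\beta(W)+\tfrac1{12}P''(W)\Delta W+\tfrac1{24}P'''(W)|\nabla W|^2
\]
where $W>0$, and $e^\scl=0$ elsewhere.

\begin{proposition}\label{p-scale}
Let $\gamma$ be admissible. Let $\ell=\ell(x_0)\in[1,L^{3/2}]$, $\zeta_0=\zeta_0(x_0)$ and $B=B(x_0,\ell/8)$. Then
\begin{equation}\label{3-9}
\ell^{-9/4}\|\rho_\gamma-\rho\|_{L^{4/3}(B)}\le C\zeta_0^2\ell^{-1},\qquad
\|e-e^\scl\|_{L^1(B)}\le C\zeta_0^3\ell .
\end{equation}
If $B$ is replaced by $B\cap\{W\le\eta\zeta_0^2\}$ with fixed $\eta\in(0,1)$, both bounds gain a factor $\eta^{1/2}+o(1)$ as $\zeta_0\ell\to\infty$.
\end{proposition}

\begin{proof}
Take $\ell$ and $\zeta_0$ as units. Then $h=(\zeta_0\ell)^{-1}\le1$, $b\le Ch$, and on $4B$ we have $w\le C$ and $\Delta w=\kappa w_+^{3/2}$ with $0\le\kappa\le C$. If $w\le-1$ on $2B$, we apply Proposition~\ref{p-rough}(iii). Otherwise Harnack's inequality for $C-w$ and interior estimates bound $w$ in $C^2(2B)$. Integrate $\nabla w\cdot\nabla F(w)$ by parts against a cut-off, with $F'=\one_{[-\eta,\eta]}$ or $F'(w)=|w|^{-1/2}\one_{[-\eta,\eta]}(w)$. This gives
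\begin{equation}\label{3-10}
\int_{\frac32B\cap\{|w|\le\eta\}}|\nabla w|^2\le C\eta,\qquad
\int_{\frac32B\cap\{|w|\le\eta\}}\frac{|\nabla w|^2}{|w|^{1/2}}\le C\eta^{1/2}.
\end{equation}
Hence $e^\scl-P(W)$ obeys the bounds claimed for $e-e^\scl$, and it is enough to compare $e$ with $P(W)$.

With a small constant $c$ put
\[
A=|\nabla w|+|w|^{1/2}+h^{1/2},\qquad\zeta^2=|w|+(hA)^{2/3},\qquad r=c\zeta^2/A .
\]
Then $\zeta^2\le2A^2$. So $A$, $\zeta$ and $r$ vary by bounded factors on $B(x,2r(x))$, and $w$ oscillates there by at most $Cc\zeta^2$. Cover $B$ by balls $B(x,r(x))$ with bounded overlap. The semiclassical parameter of such a ball is $h'=h/(\zeta r)\asymp hA\zeta^{-3}\le1$. There are three cases.
\begin{itemize}
\item If $w(x)\ge(hA)^{2/3}$, then $w\asymp\zeta^2$ on the ball. The equation makes the rescaled potential uniformly smooth, and Proposition~\ref{p-point} applies.
\item If $w(x)\le-(hA)^{2/3}$, the second part of Proposition~\ref{p-rough}(iii) applies.
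\item Otherwise $h'\asymp1$, and its first part applies.
\end{itemize}
In all cases the $L^{4/3}$-mean of $h^3\rho_\gamma-P'(w)$ over the ball is $O(\zeta^3h')=O(hA)$. The mean of $|h^3e-P(w)|$ is
\[
O(\zeta^5h'^2)=O(h^2A^2/\zeta)=h^2\,O\bigl(|\nabla w|^2|w|^{-1/2}+|w|^{1/2}+h^{1/2}\bigr).
\]
We sum over the balls and use \eqref{3-10}. For the last claim note that the balls meeting $\{w\le-\eta\}$ contribute $O(h^\infty)$.
\end{proof}

For $\ell\ge L^{3/2}$ we use Proposition~\ref{p-rough}(iii) with $\zeta=\ell^{-1}$, and \eqref{3-10}, which remains valid. They give
\begin{equation}\label{3-11}
\ell^{-9/4}\|\rho_\gamma+\rho\|_{L^{4/3}(B)}\le C\ell^{-3},\qquad\int_B(e+|e^\scl|)\le C\ell^{-2}.
\end{equation}

\subsection{Vicinity of a nucleus}

The sum of the energy errors \eqref{3-9} is dominated by small $\ell$. So for $\ell\ll a$ we compare $H$ with $H_m=T-V_m$. Let $e_m$ and $e_m^\scl$ be the corresponding densities. Fix a cut-off $\theta$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $\theta_r=\theta_{m,r}=\theta((x-y_m)/r)$, and let $r_1\asymp a^{1/10}$.

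\begin{proposition}\label{p-inner}
$\int\theta_{r_1}(e-e_m)\,dx=O(a^{-3/5})$.
\end{proposition}

\begin{proof}
Let $\chi=\theta_{a/4}$, $R=(H+C_1)^{-1}$ and $R_m=(H_m+C_1)^{-1}$. Then
\[
\chi R_m-R\chi=R\bigl([T,\chi]-\chi(W-V_m)\bigr)R_m=O(a^{-1})
\]
in norm. To bound the commutator, expand $\chi$ in a Fourier integral and use $|\nabla t_\beta|^2\le\min(\beta^{-2},2t_\beta)$. For small $\beta$ use also $T+1\le C(H_m+C_1)$.

We have $H^-=F(R)$ and $H_m^-=F(R_m)$, where $F$ is continuous, piecewise smooth and compactly supported. So $\widetilde F(t)=O(\langle t\rangle^{-2})$. Since $\|e^{itR}\chi-\chi e^{itR_m}\|\le C\min(1,|t|/a)$, the operator $Y=\theta_{r_1}(H^-\chi-H_m^-)$ has norm $O(a^{-1}\log a)$. By Proposition~\ref{p-rough}(ii), $\|Y\|_{\mathfrak S_p}^p\le C_pr_1^3$ for $0<p\le1$. Now use $|\Tr Y|\le\|Y\|^{1-p}\|Y\|_{\mathfrak S_p}^p$ with small $p$.
\end{proof}

\begin{proposition}\label{p-mid}
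Let $\chi=\theta_{2\ell}-\theta_\ell$. Then
\begin{align}
&\int\chi\,(e-e^\scl-e_m+e_m^\scl)\,dx=O(a^{-1}+\ell^{5/2}a^{-3})&&\text{for }r_1\le\ell\le ca,\label{3-12}\\
&\int\chi\,(e_m-e_m^\scl)\,dx=O(\ell^{-1})&&\text{for }\ell\ge1.\label{3-13}
\end{align}
\end{proposition}

\begin{proof}
By \emph{scale $R$} we mean the units $r=R$, $\zeta=R^{-1/2}$, with the origin at $y_m$. For $R\le ca$, Proposition~\ref{p-TF}(ii) gives $w=z_m|x|^{-1}+O(R/a)$ in $C^\infty$ on any fixed annulus. We work on scale $\ell$, so $h=\ell^{-1/2}$. Let $T_*\asymp(ca/\ell)^{3/2}$ be a power of $2$; then $T_*\le h^{-C}$. We claim that
\begin{equation}\label{3-14}
\Tr\bigl(\chi\one_I(H)\,G(T'H/h-\tau)\bigr)\equiv0\qquad(1\le T'\le T_*,\ |\tau|\le h^{-1/2}),
\end{equation}
uniformly for $\widetilde G$ in a bounded subset of $C_0^\infty(\bR\setminus0)$.

\emph{Proof of the claim.} By (a) we may replace $\chi\one_I(H)$ by $\hat\sigma$, where $\sigma$ is supported near a point of the zero energy Kepler surface. Suppose that $x\cdot\xi\ge0$ at this point. Then we consider $t>0$ only, since $\Tr\hat\sigma U(-t)$ is conjugate to $\Tr\hat\sigma U(t)$ for real $\sigma$. If $x\cdot\xi<0$, we argue in the same way with $t<0$. Since $x\cdot\xi$ increases along the flow, bounded $T'$ are covered by (c) and Proposition~\ref{p-short}.

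For large $T'$ we may insert $\Phi=\Phi_0(T'^{2/3}H)$, where $\Phi_0$ is a smooth cut-off to a small neighbourhood of $0$. It suffices to show that $\Tr\Phi U(t)\hat\sigma\equiv0$ for $t\asymp T'$.

On the zero energy Kepler surface let $s$ be the time elapsed since the pericentre or the collision. Put
\[
\mathcal K=\{|x\times\xi|\le1,\ 1\le s\le2\},\qquad
\mathcal K'=\{|x\times\xi|\le\tfrac12,\ \tfrac{11}8\le s\le\tfrac32\}.
\]
Passing from scale $R$ to scale $4R$ divides $s$ by $8$ and $x\times\xi$ by $2$. So in time $10$ the flow carries the set $\mathcal K$ of scale $R$ onto the set $\mathcal K'$ of scale $4R$. Choose a symbol $\sigma_*$ equal to $1$ near $\mathcal K'$, whose support meets the energy surface inside $\mathcal K$. Let $\hat\sigma_j$ be its quantization on scale $R_j=4^jR_0$.

If $R_0/\ell$ is a large constant, then at some bounded time $t^{(0)}$ the flow brings $\supp\sigma$ into the set where $\sigma_*=1$ on scale $R_0$. Put $t^{(j+1)}=t^{(j)}+10(R_j/\ell)^{3/2}$. By induction,
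\[
\Phi U(t^{(j)})\hat\sigma\equiv\Phi\hat\sigma_jB_j,\qquad\|B_j\|\le C^{j+1},
\]
as long as $t^{(j)}\le CT'$. Indeed, by (a) the factor $\Phi$ allows us to cut $\sigma_*$ down to a small neighbourhood of $\mathcal K$, and then (c) on scale $R_j$ gives the next step. The errors add up to $\sum_jC^jO(R_j^{-\infty})=O(h^\infty)$.

Thus for $t\asymp T'$ we have $\Phi U(t)\hat\sigma\equiv\Phi\hat\sigma'B$, where $\sigma'$ is a symbol on a scale $R_j\asymp T'^{2/3}\ell$, supported in $\{|x|\asymp R_j\}$. On this scale $\Phi$ is a uniformly smooth function of $H$. By (b), $\Phi\hat\sigma'$ is negligible over the projection of $\supp\sigma$. This proves \eqref{3-14}.

\emph{Conclusion.} Let $\varphi_+\ge\one_{[-1,1]}$ have Fourier transform in $C_0^\infty$. Decompose the Fourier transform of $T_*\varphi_+(T_*\,\cdot-\tau)$ dyadically. By \eqref{3-3} and \eqref{3-14},
\[
\Tr|\chi|\,\one(|T_*H/h-\tau|\le1)\le Ch^{-2}T_*^{-1}\qquad(|\tau|\le h^{-1/2}).
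\]
Next, with $G=F_1-\frac12F_1(2\,\cdot)$ we have $\widetilde G\in C_0^\infty(\bR\setminus0)$ and
\[
F_1(\tau)=T_*^{-1}F_1(T_*\tau)+\sum_{1\le2^k<T_*}2^{-k}G(2^k\tau).
\]
Hence $\cR_1(\chi)=O(T_*^{-2})$, which contributes $O(\ell^{-1/2}T_*^{-2})=O(\ell^{5/2}a^{-3})$ to $\int\chi e$. The same holds for $H_m$.

Now use \eqref{3-4} with large $k$ for both operators. The terms of the sum which are not included in $e^\scl$ contribute $O(\ell^{-1})$ and depend smoothly on $w$. So their difference contributes $O(\ell^{-1}\cdot\ell/a)$, and \eqref{3-12} follows. For $H_m$ we may take $a=\ell^{10}$, which gives \eqref{3-13}.
\end{proof}

The function $\varpi_m=e_m^\scl-P(V_m)$ is $O(|x-y_m|^{-7/2})$ at infinity. By \eqref{3-13} and scaling there is a function $S$ on $[0,2/\pi]$ such that
\begin{equation}\label{3-15}
\int\theta_r\bigl(P(V_m)-e_m\bigr)\,dx=qz_m^2S(\beta z_m)+\int(1-\theta_r)\varpi_m\,dx+O(r^{-1}).
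\end{equation}
(The proof of \eqref{3-13} applies to $\theta_{r'}-\theta_r$ for all $r\le r'\le2r$.) We take this as the definition of $S$. Once \eqref{1-8} is proved, comparison with \cite[Theorem~1]{SSS} for neutral atoms shows that it is the function of \cite{SSS}.

\subsection{Trace term}\label{sect-3-4}

Let $a\to\infty$. Along a subsequence the nuclei split into clusters, with distances $\asymp a$ inside a cluster and $\gg a$ between clusters. Pick a nucleus $y_m$ in a cluster. By Proposition~\ref{p-TF} and elliptic estimates we may assume that $aW(y_m+ax)$ converges to a \emph{limit potential} $w_\infty$. The convergence is locally uniform away from the nuclei. It holds in $C^\infty$ on the set $\Omega$ obtained from $\{w_\infty>0\}$ by removing the nuclei.

Let $V_\infty$ be the limit Coulomb potential of the cluster. The difference $V_\infty-w_\infty$ is bounded and non-negative. So Liouville's theorem gives
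\begin{equation}\label{3-16}
w_\infty=V_\infty-\frac\kappa{4\pi}|x|^{-1}*(w_\infty)_+^{3/2}+\nu_\infty,\qquad\kappa\ge0,\quad\nu_\infty\le0,
\end{equation}
where $\kappa$ is a constant multiple of $\lim ga^{3/2}$. There are three possibilities:
\begin{itemize}
\item[(A)] $a=o(L)$; then $\kappa=\nu_\infty=0$.
\item[(B)] $a\asymp L$ and $\cN\asymp Z$; then $\kappa>0$ and $w_\infty\le C|x|^{-4}$ at infinity.
\item[(C)] $a\asymp L$ and $\cN=o(Z)$; then $\kappa=0$ and $\nu_\infty<0$.
\end{itemize}

\begin{proposition}\label{p-trace}
The expression
\begin{equation}\label{3-17}
\cE(\nu)-\cF(\nu)-\Scott-\Schw-\RCT
\end{equation}
is $O(a^{-1/2})$. If all limit potentials are non-periodic, it is $o(a^{-1/2})$.
\end{proposition}

\begin{proof}
We have $\cE-\cF=\int(P(W)-e)$. Fix small $\delta$ and $\eta$, and let $\delta a/r_1$ be a power of $2$. Take a partition of unity consisting of the functions $\theta_{m,\delta a}$, of one function $\chi$ for each cluster, which after rescaling lies in $C_0^\infty(\Omega)$, and of a function supported in
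\[
\{\ell\ge a/\delta\}\cup\{\ell\ge\delta a,\ aW\le\eta\}.
\]
To the first functions we apply Propositions~\ref{p-inner} and~\ref{p-mid} and \eqref{3-15}. To the second we apply \eqref{3-4}. To the last we apply Proposition~\ref{p-scale} and \eqref{3-11}. Note also that $\int\theta_{r_1}|P(W)-P(V_m)|\le Cr_1^{3/2}/a$. With $\varpi=e^\scl-P(W)$ we get
\begin{multline}\label{3-18}
\cE-\cF=\Scott-\int\Bigl(1-\sum_m\theta_{m,r_1}\Bigr)\varpi+\sum_m\int(1-\theta_{m,r_1})\varpi_m\\
-a^{-1/2}\Bigl(\sum_\chi\cR_1(\chi)+O(\delta^{1/2})+O_\delta(\eta^{1/2})+o(1)\Bigr).
\end{multline}

Away from the nuclei $P'(W)\in C^1$, and by \eqref{3-10} the identity
\[
\varpi=(P_\beta-P)(W)+\tfrac1{24}P''(W)\Delta W+\tfrac1{24}\Delta P'(W)
\]
holds in the sense of distributions. The same identity holds for $\varpi_m$, with $\Delta V_m=0$. We evaluate the three parts of the integrals in \eqref{3-18}.

In the last part we move the Laplacian to the cut-offs. What remains is a sum of integrals $\int(P'(W)-P'(V_m))\Delta\theta_{r_1}=O(r_1^{1/2}/a)$. The middle part gives $-\frac{\pi g}6\int P''(W)P'(W)=\Schw$, with an error $O(gr_1)$. For the first part we use the differentiable expansion $(P_\beta-P)(w)=c_*\beta^2w^{7/2}+O(w^{9/2})$, and $|W-V_m|\le C/a$ near $y_m$. It gives $\RCT+O(r_1^{1/2}/a)$.

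Since $\cR_1=O(1)$, the first claim follows. For the second we use Proposition~\ref{p-DG}, and let first $\eta\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Trace term. II}\label{sect-3-5}

Suppose now that $\cN=o(Z)$ and $d/L\to\infty$. The limit potentials are then Kepler potentials at a negative energy, and all their trajectories are periodic. We use averaging, as in \cite{We,UV}. Define $n_m\asymp L^{1/2}$ and $v_m$ by
\begin{equation}\label{3-19}
W=V_m-\frac{z_m^2}{2n_m^2}+v_m,\qquad v_m(y_m)=0 .
\end{equation}
Let $\omega$ run over the Kepler ellipses of the potential $-V_m$ with energy $-z_m^2/(2n_m^2)$. Let $d\omega$ be the probability measure induced by the Liouville measure, and let $\langle\cdot\rangle_\omega$ be the time average. Let $B_2$ be the $1$-periodic function equal to $s^2-s+\frac16$ on $[0,1]$. Put
\begin{equation}\label{3-20}
\Osc(\lambda)=\sum_m\frac{qz_m^2}{2n_m}\int B_2\Bigl(n_m+\frac{n_m^3}{z_m^2}\bigl(\lambda+\langle v_m\rangle_\omega\bigr)\Bigr)\,d\omega .
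\end{equation}

\begin{proposition}\label{p-Kepler}
In this case \eqref{3-17} equals $\Osc(0)+o(L^{-1/2})$. If $\cN/Z^{3/4}\to\infty$, then $\Osc(\lambda)=o(L^{-1/2})$ uniformly in $\lambda$.
\end{proposition}

\begin{proof}
Fix $m$ and write $n=n_m$. Take $n^2/z_m$ and $z_m/n$ as the units of length and momentum. Then $h=1/n$ and $\Omega=\{0<|x|<2\}$. In these units the nucleus contributes $-z_m^2n^{-1}\cR_1(\chi)$ to \eqref{3-18}.

\emph{Step 1: the perturbation.} Write $w=|x|^{-1}-\frac12+\mu v$ with $\mu=g\cN+\mu'\to0$. Here $\mu'$ is the oscillation over the unit ball of the potential $\sum_jz_j'|x-y_j|^{-1}$ of the other nuclei.

The Taylor term of degree $l$ of this potential is a harmonic polynomial. Its norm is equivalent, up to a factor $C^l$, to the norm of its restriction to the complex cone $x\cdot x=0$. That restriction is
\[
2^{-l}\binom{2l}{l}\sum_jz_j'|y_j|^{-1}\bigl(x\cdot y_j/|y_j|^2\bigr)^l .
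\]
The power sums here satisfy a linear recurrence of order $M-1$ whose roots tend to $0$. So on bounded sets the terms of degree at least $M$ add up to $o(\mu')$. The potential of the other electron clouds oscillates by $o(g\cN)$.

Thus along a subsequence $v\to v_\infty$, uniformly on $\overline\Omega$ and in $C^\infty(\Omega)$, where
\[
v_\infty=c_0\bigl(\phi(0)-\phi\bigr)+Y,\qquad\phi=|x|^{-1}*(2|x|^{-1}-1)_+^{3/2}.
\]
Here $Y$ is a harmonic polynomial, $Y(0)=0$ and $(c_0,Y)\ne(0,0)$.

The function $\langle v_\infty\rangle_\omega$ is not constant. Indeed, if $c_0\ne0$, we average over rotations, which removes $Y$. The mean $\langle\phi\rangle=\frac1{2\pi}\int_0^{2\pi}(r\phi)(1-\epsilon\cos E)\,dE$ is strictly concave in the eccentricity $\epsilon$, because $(r\phi)''<0$. If $c_0=0$, the mean over the collision ellipse in the direction $x/|x|$ is $\sum_l\langle r^l\rangle Y_l(x/|x|)$, where $Y_l$ are the homogeneous parts of $Y$; this is not constant either. The non-collision ellipses form a connected manifold, on which $\langle v_\infty\rangle$ is analytic. Hence $d\langle v_\infty\rangle\ne0$ almost everywhere.

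These ellipses have minimal period $2\pi$. As in Proposition~\ref{p-DG}, \eqref{3-8} therefore holds if $\widetilde G\in C_0^\infty$ vanishes near $2\pi\bZ\setminus0$. We may assume that $\mu/h\to\varkappa\in[0,\infty]$.

\emph{Step 2: $\varkappa=\infty$.} Take a point with $d\langle v_\infty\rangle\ne0$. There is a first integral $f\in C_0^\infty(T^*\Omega)$ of the Kepler flow with $\{\langle v_\infty\rangle,f\}\ne0$ at this point. The symbol of $\frac ih[H,\hat f]$ is $-\mu\{v,f\}+O(h^2)$. So \eqref{3-2} applies for $\sigma$ supported near the point and for $t$ near $2\pi k$, $k\ne0$. It gives
\[
\Tr\hat\sigma U(t)\equiv\mu^{-1}\Tr[\hat f,\hat\sigma_t]U(t)\equiv h\mu^{-1}\Tr\hat\sigma_t'U(t),
\]
with $\sigma_t'$ uniformly smooth in all variables. Multiply by a test function of $t$ and expand $\sigma_t'$ in a Fourier series in $t$. By \eqref{3-3} the integral over $t$ is $O(h\mu^{-1}h^{-2})=o(h^{-2})$. Hence $\fm=\Lambda\otimes d\tau$ and $\cR_1(\chi)\to0$.

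The integral in \eqref{3-20} also tends to $0$, uniformly in $\lambda$. To see this, expand $B_2$ in its absolutely convergent Fourier series, which has no constant term, and integrate by parts where $d\langle v_\infty\rangle\ne0$. Since $\mu/h\ge c\cN^{4/3}/Z$, this proves the second claim as well.

\emph{Step 3: $\varkappa<\infty$.} We may assume that $n\to n_\infty$ modulo $1$. Let $H_0=-\frac12h^2\Delta-|x|^{-1}+\frac12$, with symbol $p_0$. In a bounded interval the spectrum of $H_0/h$ consists of points $k-n+o(1)$, $k\in\bZ$.

Let $G\in C_0^\infty(\bR)$, and let $\sigma$ be supported near a point of a non-collision ellipse. In the Hilbert--Schmidt norm both $\hat\sigma G(H/h)$ and $h^{-1}H_0\hat\sigma G(H/h)$ are $O(h^{-1})$, by \eqref{3-3}. Hence in this norm
\[
e^{-2\pi iH_0/h}\hat\sigma G(H/h)=e^{2\pi in}\hat\sigma G(H/h)+o(h^{-1}).
\]
Solve $\partial_t\sigma_t+\{p_0,\sigma_t\}+i\varkappa v_\infty\sigma_t=0$ with $\sigma_0=\sigma$. The $t$-derivative of $e^{itH_0/h}\hat\sigma_tU(t)G(H/h)$ is $o(h^{-1})$. Therefore
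\[
\bigl\|\bigl(\hat\sigma_{2\pi}U(2\pi)-e^{2\pi in}\hat\sigma\bigr)G(H/h)\bigr\|_{\mathfrak S_2}^2=o(h^{-2}).
\]
On $\Sigma$ we have $\sigma_{2\pi}=e^{-2\pi i\varkappa\langle v_\infty\rangle}\sigma$. Expanding the square and using \eqref{3-7}, we see that $\fm$ is carried by the set $\{\tau+y\in\bZ\}$, where $y=n_\infty+\varkappa\langle v_\infty\rangle$.

Disintegrate $\fm$ with respect to $\Lambda$. Almost every fibre measure is carried by $\bZ-y$. By \eqref{3-8} it acts as $d\tau$ on functions with $\widetilde G\in C_0^\infty(-2\pi,2\pi)$. Such a $G$ can be chosen equal to $1$ at one point of $\bZ-y$ and to $0$ at the others, and then $\int G=1$. So all the point masses equal $1$.

Poisson's formula gives $\sum_kF_1(k-y)=-\frac12B_2(y)$, and $\Lambda(\Sigma)=(2\pi)^3$. Hence $\lim\cR_1(\chi)\to-\frac q2\int B_2(y)\,d\omega$ as $\chi\to1$, which is the claim.
\end{proof}

\subsection{$\mathsf N$- and $\D$-terms}

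\begin{proposition}\label{p-ND}
Let $\nu\le-cL^{-3}$ and let $\gamma$ be admissible. Then
\[
|\Tr\gamma-\cN|\le CL\qquad\text{and}\qquad\D(\rho_\gamma-\rho)\le CL .
\]
If $a\asymp L$ and the limit potentials are non-periodic, then $\D(\rho_\gamma-\rho)=o(L)$.
\end{proposition}

\begin{proof}
By \eqref{3-9}, a dyadic shell contributes $O(\zeta_0^2\ell^2)$ to $\|\rho_\gamma-\rho\|_1$ and $O(\zeta_0^2\ell^{3/2})$ to $\|\rho_\gamma-\rho\|_{6/5}$. The sums are $O(L)$ and $O(L^{1/2})$, and their terms decay geometrically away from $\ell\asymp L$.

For $\ell\le1$ we use Proposition~\ref{p-rough}(ii), and for $\ell\ge L^{3/2}$ we use \eqref{3-11}. The latter zone contains $O(\log L)$ particles, because for $\ell\ge CL^3$ we have $W\le-cL^{-3}$ and the second part of Proposition~\ref{p-rough}(iii) applies. With \eqref{A-5} this proves both bounds.

For the last claim it remains to consider $\ell\asymp L$. After rescaling, $h^2(\rho_\gamma-\rho)$ is bounded there in $L^{4/3}$. It tends weakly to $0$ by \eqref{3-4}, Proposition~\ref{p-DG} and the last part of Proposition~\ref{p-scale}. On bounded sets $L^{4/3}$ is compactly embedded in the space with the norm $\D^{1/2}$.
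\end{proof}

\subsection{Dirac term}

\begin{proposition}\label{p-Dirac}
As $a\to\infty$, uniformly in $N$ and in admissible $\gamma$,
\begin{gather}
-\frac g2\int\Tr(X\gamma X\gamma)\,dX\le\Dirac+o(gL),\label{3-21}\\
\E_N\ge\cE(\nu)+\nu N+\Dirac-o(gL).\label{3-22}
\end{gather}
\end{proposition}

\begin{proof}
Fix $\varepsilon$ and $\delta$. Let $\mathcal B$ be the set of balls $B(z,r)$ with
\[
\ell(z)\ge\delta L,\qquad W(z)\ge\delta/L,\qquad r_0(z)\le r\le L^{1/2}/\delta .
\]
Its measure is $O(L)$. Near such a point $z$, Subsection~\ref{sect-3-1} applies with $h\asymp L^{-1/2}$, and the rescaled balls have radii $\asymp h$.

Let $\Pi_z=\one(D^2<2W(z))$. We approximate $\gamma$ by smooth functions of $H$, controlling the error by \eqref{3-3}, and apply (a) and (b). This gives $\Tr X\gamma=O(1)$ and $\|X(\gamma-\Pi_z)X\|_{\mathfrak S_2}\to0$, uniformly in $\mathcal B$.

Dirac's formula for the exchange energy of the free Fermi gas says that
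\[
\frac g2\int\Tr(X\Pi_zX\Pi_z)\,dX=-\Dirac .
\]
The integrand is at most $\rho(z)|X|$, and at most $(\rho(z)|X|)^2$. So the balls with $r<r_0(z)$ contribute $O(\varepsilon^2L)$ to the integral. The other balls outside $\mathcal B$ contribute at most $\varepsilon^{-1}c(\delta)L$ to this integral and to \eqref{2-6}, where $c(\delta)\to0$ as $\delta\to0$. This follows from $\rho\le C\zeta_0^3$. Letting $\delta\to0$ and then $\varepsilon\to0$ we get \eqref{3-21}.

By \eqref{2-4} and Proposition~\ref{p-low} with $\varepsilon=\frac12$, in proving \eqref{3-22} we need only consider states with $\fd\le CgL\le CL^{-1/2}$. Let $\chi$ be the indicator function of the union of the balls in $\mathcal B$. For small fixed $\eta$, by \eqref{3-3},
\[
\Tr\chi K\le2\Tr\chi\one(|H|\le\eta/L)+2L\fd/\eta\le C_\delta\,\eta L^{3/2}+CL^{1/2}/\eta .
\]
So $\Tr\chi K=o(L^{3/2})$ and $\int_{\mathcal B}\Tr XK\,dX=o(L)$. Now we use \eqref{2-5}, with Proposition~\ref{p-var} on $\mathcal B$ and the second inequality in \eqref{2-4} outside $\mathcal B$. Then we pass to the limit as before.
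\end{proof}

\section{Classical dynamics}\label{sect-4}

In this section $w$ is a solution of \eqref{3-16} with $k\ge1$ distinct nuclei, and we drop the subscript $\infty$. Away from the nuclei $w\in C^3$, and $w$ is analytic where it is positive. If $\nu<0$, the set $\{w>0\}$ is bounded. If $\kappa>0$ and $\nu=0$ (the \emph{neutral case}), then $w>0$ and $|x|^4w\to144\kappa^{-2}$ at infinity \cite{LS}. By elliptic estimates this asymptotics can be differentiated.

\begin{theorem}\label{thm-dyn}
The potential $w$ is non-periodic in each of the following cases: $\kappa>0$; $\kappa=\nu=0$; $k=2$.
\end{theorem}

The trajectories in $\Sigma$ are the geodesics of the Jacobi metric $2w\,dx^2$. We show first that if the periodic ones have positive measure, then they are dense in a component of $\Sigma$. For $\kappa>0$ we then get a contradiction from the term $|x-y_m|^{1/2}$ in the expansion of $w$ at a nucleus.

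\subsection{Exceptional trajectories}

Put a nucleus of charge $z$ at the origin. By \eqref{A-6} and interior estimates,
\[
w=z|x|^{-1}+c_0+c_1|x|^{1/2}+c_2\cdot x+w_1,\qquad|\partial^\alpha w_1|\le C_\alpha|x|^{3/2-|\alpha|},
\]
where $c_1=\frac43\kappa z^{3/2}$. We use the Kustaanheimo--Stiefel map \cite{KS}; compare \cite{HKSW}. It is a quadratic map $x=x(u)$, $u\in\bR^4$, with $|x|=|u|^2$, and it is invariant under a circle action. After a change of time our trajectories lift to the zero energy trajectories of
\begin{equation}\label{4-1}
\tfrac18|v|^2-Q(u),\qquad Q(u)=|u|^2w(x(u))=c_1|u|^3+Q_1(u),
\end{equation}
with zero momentum for this action. Here $v\cdot du=\xi\cdot dx$, and the derivatives of $Q_1$ up to order $4$ are bounded. The flow of \eqref{4-1} is $C^1$ and crosses $u=0$ with non-zero speed. It continues a collision trajectory by reflection.

A \emph{turning point} is a point where $w=0$ and $\nabla w\ne0$. An equilibrium cannot be reached in finite time. So a trajectory which leaves $\Sigma$ in finite time ends at a nucleus or at a turning point. We call a set \emph{thin} if it is covered by countably many Lipschitz images of subsets of $\bR^3$. Recall that $\dim\Sigma=5$.

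\begin{proposition}\label{p-thin}
The trajectories which end at a nucleus or at a turning point fill a thin set. In the neutral case so do the trajectories which tend to infinity.
\end{proposition}

\begin{proof}
The first two families are swept out by $C^1$ flows from two-dimensional manifolds. These are the sphere $\{u=0,\ |v|^2=8z\}$ modulo the circle, and the surface of turning points.

In the neutral case put $\omega=x/|x|$, $\mathbf e=\xi/|\xi|$, $f=\mathbf e-\omega$ and $Y=(\log|x|,\omega)$. Use the parameter $\int|dx|/|x|$. Then
\[
\omega'=\mathbf e-(\mathbf e\cdot\omega)\omega,\qquad
\mathbf e'=-2\bigl(\omega-(\mathbf e\cdot\omega)\mathbf e\bigr)+o(1),\qquad(\log|x|)'=\mathbf e\cdot\omega,
\]
where $o(1)$ is small in $C^1$ for large $|x|$. So $(\mathbf e\cdot\omega)'=(\mathbf e\cdot\omega)^2-1+o(1)$, and $f\to0$ along any trajectory which tends to infinity.

For small $f$ and large $|x|$ the system reads $f'=f$, $Y'=(1,f)$, up to terms with small Lipschitz constants. Take two trajectories which remain in this region. If $0\ne|f_1-f_2|\ge\frac12|Y_1-Y_2|$ at some moment, then this inequality persists and $|f_1-f_2|$ grows exponentially, which is impossible. So the points of such trajectories lie on a Lipschitz graph $f=f(Y)$. It remains to pull this graph back by the flow at integer times.
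\end{proof}

In particular, almost every trajectory stays in $\Sigma$ forever. The next statement allows us to ignore the equilibria, however degenerate they are.

\begin{proposition}\label{p-conj}
Let $\nu<0$. A geodesic which cannot be extended, and which has finite length and finitely many conjugate points, ends at a nucleus or at a turning point.
\end{proposition}

\begin{proof}
Suppose not; then it is defined for all times $t\ge0$. After the last conjugate point, the neighbouring geodesics issuing from $x(0)$ locally form the graph of $\nabla\phi$, with $|\nabla\phi|^2=2w$. The matrix $A=\nabla^2\phi(x(t))$ satisfies $\dot A+A^2=\nabla^2w$ and $A\xi=\dot\xi$.

Let $s$ be the Euclidean arc length, and put $\mathbf e=\xi/|\xi|$, $\psi=\log|\xi|$ and $\theta=|\xi|^{-1}\operatorname{tr}A$. In the splitting $\bR\mathbf e\oplus\mathbf e^\perp$ the matrix $|\xi|^{-1}A$ has the corner entry $\psi_s$, the off-diagonal part $\mathbf e_s$, and a $2\times2$ block of trace $\theta-\psi_s$. The squared norm of this block is at least $\frac12(\theta-\psi_s)^2$. Taking the trace of the Riccati equation, we get
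\[
\theta_s+\tfrac12\theta^2+\tfrac32\psi_s^2+2|\mathbf e_s|^2\le|\xi|^{-2}\Delta w\le C|\xi| .
\]
Hence, for every compactly supported Lipschitz function $f$,
\begin{equation}\label{4-2}
\int\bigl(\tfrac32\psi_s^2+2|\mathbf e_s|^2\bigr)f^2\,ds\le2\int f_s^2\,ds+C\int|\xi|f^2\,ds .
\end{equation}
The integral $\int|\xi|\,ds$ is the Jacobi length, so it is finite.

Suppose that the Euclidean length is infinite. Take $f=1$ on $[2n,3n]$, supported in $[n,4n]$, with $|f_s|\le1/n$. Then $\int_{2n}^{3n}|\mathbf e_s|^2ds\to0$. So the curve contains arbitrarily long, almost straight pieces. This is impossible in a bounded set.

Suppose that the Euclidean length is finite, and let $\varrho$ be the remaining length. The trajectory tends to an equilibrium, so $|\xi|\le C\varrho$. Take $f=\varrho^{1/2}$ for $\epsilon\le\varrho\le\varrho_0$, cut off linearly on $[\epsilon/2,\epsilon]$ and $[\varrho_0,2\varrho_0]$. With $l=\log(1/\epsilon)$, \eqref{4-2} gives $\int_\epsilon^{\varrho_0}\varrho\,\psi_s^2\,d\varrho\le\frac13l+C$. But $\psi$ decreases by at least $l-C$ on this interval. The Cauchy--Schwarz inequality yields $(l-C)^2\le(l+C)(\frac13l+C)$, which is false for large $l$.
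\end{proof}

\begin{proposition}\label{p-dense}
Suppose that periodic trajectories have positive measure in a component $\Sigma_0$ of $\Sigma$. Then there are $S>0$ and a dense open invariant set $\mathcal O\subset\Sigma_0$ in which every geodesic closes after length $S$. If $\nu<0$, every other trajectory in $\Sigma_0$ ends at a nucleus or at a turning point.
\end{proposition}

\begin{proof}
The periodic trajectories are described by the fixed points of countably many analytic local return maps. One of these maps has a fixed set of positive measure, so it is the identity. Its return length $S$ is constant, because the geodesic flow $\phi_s$ preserves $\xi\cdot dx$.

Let $\mathcal O$ be a component of the interior of $\{\phi_S=\mathrm{id}\}$ in $\Sigma_0$. By analyticity, $\phi_S$ is not defined at any point of $\partial\mathcal O$. On $\mathcal O$ the index form over $[0,S]$ with fixed ends has constant nullity $2$, so its index is constant. By the lower semicontinuity of the index, a geodesic starting in $\partial\mathcal O$ has finitely many conjugate points. Its length is at most $S$.

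If $\nu<0$, Proposition~\ref{p-conj} applies to this geodesic. If $\nu=0$, it ends at a nucleus or tends to infinity. For $\kappa=0$ the latter is excluded, since then infinity is at infinite distance. So $\partial\mathcal O$ is thin by Proposition~\ref{p-thin}. A closed set of zero four-dimensional Hausdorff measure cannot disconnect $\Sigma_0$. Hence $\mathcal O=\Sigma_0\setminus\partial\mathcal O$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-dyn}}

Assume the contrary, and let $\mathcal O$ be given by Proposition~\ref{p-dense}.

\medskip\noindent\emph{The case $\kappa=\nu=0$.} For large $|x|$ we have $\frac d{dt}(x\cdot\xi)=2w+x\cdot\nabla w>0$. So an open set of trajectories escapes to infinity, and $\mathcal O$ is not dense.

\medskip\noindent\emph{The neutral case with $k=1$.} Fefferman and Seco \cite{FS1} proved that $F(l)=\int(2w-l^2r^{-2})_+^{1/2}dr$ satisfies $F''<0$ on the interval of admissible angular momenta $l>0$. The apsidal angle equals $-F'(l)$. So only countably many values of $l$ give periodic trajectories.

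\medskip\noindent\emph{The other cases with $\kappa>0$.}

\emph{Step 1. There is a trajectory in $\Sigma_0$ which goes from a nucleus to a nucleus or to a turning point.}

Let $\nu<0$. Since $w$ is subharmonic away from the nuclei, every component of $\{w>0\}$ contains a nucleus. A trajectory issuing from it does not lie in $\mathcal O$, and Proposition~\ref{p-dense} applies. In the neutral case with $k=2$ we take the segment between the nuclei.

Consider the neutral case with $k\ge3$. Let $d_i$ be the Jacobi distance from $y_i$ to infinity. In the coordinates $\mathrm{const}\cdot x/|x|^2$ the metric is asymptotically Euclidean at the point $\infty$. On a sphere of small radius $\epsilon$ about this point, take the points nearest to $y_1$, $y_2$ and $y_3$. Two of them subtend an angle of at most $2\pi/3$. Joining them by a chord, we find $i\ne j$ with
\[
\dist(y_i,y_j)\le d_i+d_j-(2-\sqrt3-o(1))\epsilon<d_i+d_j .
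\]
So minimizing sequences of paths from $y_i$ to $y_j$ stay bounded, and a shortest path exists. We take a piece of it between two consecutive nuclei.

\emph{Step 2. Near a turning point, on the side $w>0$, we have $\nabla^4w[\eta]^4\ge-C|\eta|^4$.}

Let $x_0$ be the zero of $w$ nearest to $x$. Put $\epsilon=|x-x_0|$, $l(y)=\nabla w(x_0)\cdot(y-x_0)$ and $w_2=\frac{4\kappa}{35}|\nabla w(x_0)|^{-2}l_+^{7/2}$. Then
\[
\Delta(w-w_2)=\kappa\bigl(w_+^{3/2}-l_+^{3/2}\bigr)=O(|y-x_0|^{5/2}).
\]
On $B(x,\epsilon/2)$ the derivatives of order $j\le3$ of this expression are $O(\epsilon^{5/2-j})$. By \eqref{A-6} and interior estimates, $\nabla^4(w-w_2)(x)=O(1)$. On the other hand $\nabla^4w_2[\eta]^4\ge0$.

\emph{Step 3. The contradiction.} Run back and forth, the trajectory of Step~1 is a closed orbit of the regularized flow. Take an analytic section of $\Sigma_0$, transversal to it at a point $\mathsf z_0$. The return map is $C^1$ near $\mathsf z_0$. Since $\mathcal O$ is dense, $S$ is a multiple of the length of this orbit. The corresponding iterate of the return map is the identity on $\mathcal O$ near $\mathsf z_0$.

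Take $\mathsf z\in\mathcal O$ in the section, close to $\mathsf z_0$, and a straight line through $\mathsf z$ with a fixed direction $\eta$ in the coordinates of the section. Transport this line along the orbit. Primes will denote derivatives with respect to its parameter, taken at $\mathsf z$. The transport is a composition of a fixed number of maps of three kinds:
\begin{itemize}
\item flows of \eqref{4-1} for a fixed time, near the nuclei;
\item flows of $\frac12|\xi|^2-w$ for a fixed time, near turning points;
\item fixed analytic maps which preserve the symplectic form: the flow elsewhere, local lifts to $(u,v)$, and projections.
\end{itemize}
The third derivatives of $Q$ and $w$ are bounded in the respective regions. So the first two derivatives of the transported curve stay bounded as $\mathsf z\to\mathsf z_0$.

Consider the quantity $J=x'\cdot\xi'''-\xi'\cdot x'''$, or $J=u'\cdot v'''-v'\cdot u'''$ near a nucleus. A map of the third kind changes $J$ by $O(1)$. Along the flows of the first two kinds the variational equations give, respectively,
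\[
\dot J=\nabla^4Q[u']^4+O(1)=9c_1\frac{|u'_\perp|^4}{|u|}+O(1),\qquad
\dot J=\nabla^4w[x']^4+O(1)\ge-C .
\]
Here $u'_\perp$ is the component of $u'$ orthogonal to $u$. At the end $J$ returns to its initial value. Since $c_1>0$, the integral $\int|u'_\perp|^4|u|^{-1}dt$ over the first passage near a nucleus stays bounded as $\mathsf z\to\mathsf z_0$.

By Fatou's lemma this integral is finite for $\mathsf z=\mathsf z_0$. So at the collision $u'$ is parallel to $v$, and this holds for every $\eta$. Conservation of energy gives $v\cdot v'=0$ there. But the symplectic form vanishes on the space $\{u'\parallel v,\ v'\perp v\}$, whereas it is non-degenerate on the section. This is a contradiction.

\medskip\noindent\emph{The case $k=2$, $\kappa=0$, $\nu<0$.} We scale the distance between the nuclei to $2$ and put $s_\pm=\frac12(|x-y_1|\pm|x-y_2|)$. After a change of time the variables separate:
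\[
\dot s_\pm^2=(s_\pm^2-1)(2\nu s_\pm^2+2z_\pm s_\pm-G)-l^2,\qquad z_\pm=z_1\pm z_2 .
\]
Here $l$ is the axial angular momentum and $G$ is the separation constant. Since $\mathcal O$ is open and dense, there are arbitrarily small $l\ne0$ for which the periods $T_\pm$ of $s_\pm$ have a constant ratio on an interval of $G$.

The $T_\pm$ are periods of two families of elliptic curves, and we continue them analytically in $G$. The singular values of $G$ are the critical values of $2\nu s^2+2z_\pm s-l^2/(s^2-1)$. As $l\to0$ they tend to $2\nu-2z_\pm$, $2\nu+2z_\pm$ and $-z_\pm^2/(2\nu)$. Since $|z_-|<z_+$, the first family has a nodal fibre near $2\nu-2z_+$, where the second family is regular. So all branches of $T_+$ are invariant under the non-trivial monodromy about this fibre.

But a family with a nodal fibre has non-constant $j$-invariant, and its monodromy group has finite index in $SL_2(\bZ)$. Hence the branches of $T_+$ span the period lattice over $\mathbb Q$, and they cannot all be invariant. This completes the proof.\qed

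\section{Main theorems}\label{sect-5}

The statements of this section are in the atomic units of \eqref{1-1}. The number $\nu$ is now the chemical potential, so $\cN(\nu)=\bar N$. All remainder estimates are uniform in the charges, the positions of the nuclei and $\beta$.

\begin{theorem}\label{thm-A}
Assume \eqref{1-3}, and let $N\ge\epsilon Z$ with a fixed $\epsilon>0$. Then, as $Z\to\infty$ and $Zd\to\infty$,
\[
\E_N=\cE_N^\TF+\Scott+\Dirac+\Schw+\RCT+o\bigl(Z^{5/3}+Z^{3/2}d^{-1/2}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm-B}
Assume \eqref{1-3}, and let $N\to\infty$, $N/Z\to0$ and $Zd\to\infty$. Put
\[
\mathsf R=Z^2N^{-1/3}+Z^{3/2}d^{-1/2}.
\]

\textup{(i)} In all cases $\E_N=\cE_N^\TF+\Scott+O(\mathsf R)$.

\textup{(ii)} If $Zd=o(N^{2/3})$, or if $M=2$ and $Zd=O(N^{2/3})$, then
\[
\E_N=\cE_N^\TF+\Scott+\RCT+o(\mathsf R).
\]

\textup{(iii)} If $Zd/N^{2/3}\to\infty$, in particular if $M=1$, then
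\[
\E_N=\cE_N^\TF+\Scott+\RCT+\Shell+o(\mathsf R),
\]
where
\begin{equation}\label{5-1}
\Shell=\max_{\lambda\in\bR}\Bigl(\Osc(\lambda)-\frac q2\lambda^2\sum_m\frac{n_m^5}{Z_m^2}\Bigr),
\end{equation}
and $n_m$ and $\Osc$ are defined by \eqref{3-19} and \eqref{3-20} with $Z_m$ in place of $z_m$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm-A} and~\ref{thm-B}]
We return to the units of Remark~\ref{rem-1}, in which the remainder scale is $a^{-1/2}$. Note that $\RCT=O(a^{-1/2})$, while $\Dirac$ and $\Schw$ are $O(gL)$. Also $gL\le a^{-1/2}$, and $gL=o(a^{-1/2})$ in cases (A) and (C) of Subsection~\ref{sect-3-4}.

\emph{Step 1: the trial function.} Let $\nu_0=-L^{-3}$. Let $\nu_*$ be the supremum of those $\nu'\le\nu_0$ for which $T-W_{\nu'}$ has at most $N$ negative eigenvalues. By Proposition~\ref{p-TF}(iii) the eigenvalues depend continuously and monotonically on $\nu'$.

If $\nu_*<\nu_0$, the operator $T-W_{\nu_*}$ has an admissible projector $\gamma$ of rank $N'=N$. Then $\cN(\nu_*)=\bar N+O(L)$ by Proposition~\ref{p-ND}. If $\nu_*=\nu_0$, it has one of rank $N'\le N$. Then
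\[
\bar N+CL\ge\cN(\nu_0)\ge\int P'(W_\nu+\nu_0)\,dx=(1-o(1))\bar N .
\]
In both cases $\nu_*N'\le\nu_*\bar N+L^{-3/2}$. So \eqref{2-7} and \eqref{3-21} give
\begin{equation}\label{5-2}
\E_N\le\cE(\nu_*)+\nu_*\bar N+\Dirac+\tfrac g2\D(\rho_\gamma-\rho)+o(a^{-1/2}),
\end{equation}
with all terms computed for $\nu_*$.

Let $\nu'$ be any number with $\cN(\nu')=(1+o(1))\bar N$, for instance $\nu_*$. The densities $\rho_{\nu'}$ and $\rho_\nu$ are ordered, so $\|\rho_{\nu'}-\rho_\nu\|_1=o(L^{3/2})$. The integrands in \eqref{1-6} and \eqref{1-7} differ by at most $C\ell^{-1/2}|\rho_{\nu'}-\rho_\nu|$ and $C\ell^{-2}|\rho_{\nu'}-\rho_\nu|$, respectively. For $\ell\ll L$ we also have $|\rho_{\nu'}-\rho_\nu|\le C\ell^{-1/2}/L$. Hence $\Dirac$, $\Schw$ and $\RCT$ change by $o(L^{-1/2})$ when $\nu$ is replaced by $\nu'$.

\emph{Step 2: Theorem~\ref{thm-A} and parts (i), (ii).} We combine \eqref{3-22} and \eqref{5-2} with \eqref{2-1} and Propositions~\ref{p-trace} and~\ref{p-ND}. This gives (i) at once. In Theorem~\ref{thm-A} only cases (A) and (B) occur. In (ii) we have either case (A), or case (C) with one cluster of two nuclei. By Theorem~\ref{thm-dyn} the limit potentials are non-periodic, both for $\nu$ and for $\nu_*$. So the same propositions give the remainder $o(a^{-1/2})$.

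\emph{Step 3: part (iii).} Let $\nu'=\nu+\lambda$ with $\lambda=O(L^{-3/2})$. By Proposition~\ref{p-TF}(iv), $W_{\nu'}=W_\nu+\lambda(1+o(1))$ uniformly. Therefore
\[
\cN(\nu')-N=(1+o(1))\,q\lambda\sum_mn_m^5z_m^{-2},
\]
and by \eqref{2-1}
\[
\cF(\nu')+\nu'N=\cE_N^\TF-\frac q2\lambda^2\sum_mn_m^5z_m^{-2}+o(L^{-1/2}).
\]
When $\nu$ is replaced by $\nu'$, the number $n_m$ changes by $n_m^3z_m^{-2}\lambda+o(1)$, and $v_m$ changes by $o(L^{-3/2})$. So $\Osc(0)$, computed for $\nu'$, equals $\Osc(\lambda)+o(L^{-1/2})$, computed for $\nu$. For a nucleus with $\varkappa<\infty$ this follows from \eqref{3-20}. For a nucleus with $\varkappa=\infty$ both contributions are $o(L^{-1/2})$.

By Proposition~\ref{p-Kepler}, up to $o(L^{-1/2})$ the quantity
\[
\cE(\nu')+\nu'N-\cE_N^\TF-\Scott-\RCT
\]
is thus the expression maximized in \eqref{5-1}. The maximum is attained at some $\lambda=O(L^{-3/2})$, and \eqref{3-22} with this $\lambda$ is the estimate from below. Since $\cN(\nu_*)=N+O(L)$, we have $\nu_*-\nu=O(L^{-3/2})$, and \eqref{5-2} is the estimate from above.
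\end{proof}

By Proposition~\ref{p-TF}(i), $\int(V^{7/2}-W_+^{7/2})\,dx=O(L^{-1/2})$ in the rescaled units. This gives the following.

\begin{corollary}\label{cor-close}
Assume \eqref{1-3}. If $Zd\to\infty$ and $Zd=o(\bar N^{2/3})$, then
\[
\E_N=\cE_N^\TF+\Scott-c_*\beta^2\int\Bigl(V^{7/2}-\sum_mV_m^{7/2}\Bigr)dx+o\bigl(Z^{3/2}d^{-1/2}\bigr).
\]
\end{corollary}

\begin{remark}
The integral in Corollary~\ref{cor-close} is positive and of exact order $Z^{7/2}d^{-1/2}$. So the remainder $Z^{3/2}d^{-1/2}$ of \cite{Iv1} is attained if $\beta Z\asymp1$. It is not attained if $\beta Z\to0$, and in particular in the non-relativistic case. The relativistic term of \cite{Iv1} has $V^{7/2}$ where \eqref{1-7} has $\sum V_m^{7/2}$. The difference is this integral, which is negligible for $d\gg Z^{-1/3}$.
\end{remark}

\begin{remark}
By Proposition~\ref{p-Kepler}, $\Shell=o(\mathsf R)$ if $N\gg Z^{3/4}$. For an atom with $N\ll Z^{3/4}$ we have $n_1=n+o(1)$, where $n=(3N/q)^{1/3}$, and $\langle v_1\rangle$ drops out of \eqref{3-20}. The function $B_2(n+s)-s^2$ is concave and piecewise linear in $s$, and we get
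\[
\Shell=\frac{qZ^2}{2n}\Bigl(\frac16-\dist(n,\bZ)^2+o(1)\Bigr).
\]
This is the known formula for non-interacting electrons \cite{En}. Formula \eqref{5-1} describes the transition at $N\asymp Z^{3/4}$.
\end{remark}

\begin{remark}
(i) Our remainder estimates come without a rate. For $d\ge Z^{-1/3+\delta}$ and subcritical coupling, the remainder in \cite{Iv1} is smaller by a power of $Z$.

(ii) For $M\le2$ the two theorems give the third term in every regime with $\bar N\to\infty$ and $Zd\to\infty$. For $M\ge3$ one regime remains in which we prove only Theorem~\ref{thm-B}(i), namely $N=o(Z)$ with $Zd\asymp N^{2/3}$. The main missing ingredient is Theorem~\ref{thm-dyn} for $\kappa=0$, $\nu<0$ and $k\ge3$.
\end{remark}

\appendix
\section{Appendix: Some inequalities}

The first three facts are recalled or proved in \cite[Section~2.1]{SSS}.

\medskip\noindent\textbf{Daubechies inequality} \cite{Da}. For $0\le\gamma\le1$,
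\begin{equation}\label{A-1}
\Tr T\gamma\ge c\int\min\bigl(\rho_\gamma^{5/3},\beta^{-1}\rho_\gamma^{4/3}\bigr)\,dx .
\end{equation}

\noindent\textbf{Critical hydrogen inequality} \cite{SSS}.
\begin{equation}\label{A-2}
|D|-\frac2{\pi|x|}\ge c|D|^{1/2}-C .
\end{equation}

\noindent\textbf{Localization formula.} Let $\chi$ be real and smooth, bounded with its derivatives. Let $\psi$ be in the form domain of $H=T-w$. Then
\begin{equation}\label{A-3}
\bigl|\langle\chi\psi,H\chi\psi\rangle-\operatorname{Re}\langle\chi^2\psi,H\psi\rangle\bigr|\le\int\Gamma_\chi|\psi|^2\,dx,
\end{equation}
where
\[
\Gamma_\chi(x)=\frac12\int\bigl(\chi(x)-\chi(x-y)\bigr)^2j_\beta(y)\,dy,\qquad
j_\beta(y)=\frac{K_2(|y|/\beta)}{2\pi^2\beta^3|y|^2}.
\]
Here $K_2$ is the modified Bessel function. For $\beta=0$ one has $\Gamma_\chi=\frac12|\nabla\chi|^2$. Inequality \eqref{A-3} is the relativistic IMS formula combined with Schur's test. For $\beta\le C$ and $k\ge1$,
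\begin{equation}\label{A-4}
\int|y|^{2k}e^{c|y|}j_\beta(y)\,dy\le C_k .
\end{equation}

\noindent\textbf{Hardy--Littlewood--Sobolev inequality.}
\begin{equation}\label{A-5}
\D(f)\le C\|f\|_{6/5}^2 .
\end{equation}

\noindent\textbf{Pointwise Schauder estimate.} Let $s>0$ be non-integer. If $|f|\le C$ and $|\Delta f|\le C|x|^{s-2}$ in the unit ball, then there is a harmonic polynomial $Y$ of degree less than $s$, with bounded coefficients, such that
\begin{equation}\label{A-6}
|f-Y|\le C'|x|^s\qquad\text{for }|x|\le\tfrac12 .
\end{equation}

\end{document}
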